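\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{The Secrecy Capacity of the Gaussian Wiretap Channel with Correlated Noises and Rate-Limited Transmitter Help}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
A helper describes the receiver (Rx) noise of a Gaussian wiretap channel to the transmitter (Tx) at rate $R_h$. Loyka and Merhav showed that non-secure help raises the secrecy capacity by exactly $R_h$ if the channel is degraded or reversely degraded, and asked whether this holds for every correlation $r$ of the Rx and eavesdropper noises. We show that the answer is governed by the ratio $r_0$ of the smaller noise standard deviation to the larger one. The boost equals $R_h$ for all $r\ge r_0$; only the point $r=r_0$ was known. For $0\le r<r_0$ the boost exceeds $R_h$ at some transmit power, provided that the Rx shares the help and the eavesdropper noise has at least half the variance of the Rx noise. The constant one half is sharp. For independent noises, the boost is $R_h$ if this variance ratio is at most $1/4$, and it is larger at every power if the ratio exceeds $1/e$. We also determine the secrecy capacity with secure help shared by the Tx and Rx, for $r\ge r_0$ and hence for the degraded and reversely-degraded channels. It equals $R_h+\min\{C_1,C_{s0}+R_h\}$, where $C_1$ and $C_{s0}$ are the no-help capacity and secrecy capacity, so that secrecy of the help can double the boost.
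\end{abstract}

%=====================================================================================
\section{Introduction}

The wiretap channel (WTC) of Wyner \cite{Wyner-75} is the basic model of physical-layer security \cite{Bloch-11}. Its secrecy capacity was found for general memoryless channels in \cite{Csiszar-78} and for Gaussian noise in \cite{Leung-78}. It can be increased by resources hidden from the eavesdropper (Ev), such as a key \cite{Yamamoto-97}, secure feedback \cite{Ardestanizadeh-09} or channel state information \cite{Chia-12}.

A different resource is a helper that observes the noise of the legitimate receiver (Rx) and describes it at rate $R_h$. Without a secrecy constraint, such help adds exactly $R_h$ to the Gaussian capacity, whether it goes to the Rx \cite{Bross-20} or to the transmitter (Tx) \cite{Lapidoth-20}. An optimal strategy is flash signalling, in which a few noise samples are described very accurately; a simple lattice version appears in \cite{Merhav-21}. The gain is larger if the helper knows the message \cite{Lapidoth-23}.

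Loyka and Merhav \cite{LM-22} brought this model to the Gaussian WTC. Their main result is the formula
\begin{align}
\label{eq.law}
C_s=C_{s0}+R_h,
\end{align}
where $C_{s0}$ is the secrecy capacity without help. For Rx help, they proved it for every non-singular correlation $r$ of the Rx and Ev noises, whether or not the help is secure (hidden from the Ev). For Tx help, they proved it when the help is non-secure and the channel is degraded or reversely degraded. If $\sigma_W^2$ and $\sigma_V^2$ are the total Rx and Ev noise variances, this is the single value
\begin{align}
r=r_0\triangleq\frac{\min\{\sigma_W,\sigma_V\}}{\max\{\sigma_W,\sigma_V\}}.
\end{align}
For the other values of $r$ they obtained the lower bound $C_s\ge C_{s0}+R_h$ and asked whether it is tight \cite[Sec.~VII]{LM-22}, see also \cite{LM-23}. They also asked whether $C_s$ increases when the Tx help is secure or when the helper knows the message. The journal version \cite{LM-24} extends their results to non-Gaussian noise and strong secrecy. To our knowledge, these questions have remained open.

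In this paper we prove that \eqref{eq.law} holds for non-secure Tx help on the whole interval $r_0\le r<1$, and that it is false in general. Suppose that the Tx and Rx share the help, that $r\ge0$ and that $\sigma_V^2\ge\sigma_W^2/2$. Then
\begin{align}
\text{\eqref{eq.law} holds for all powers and help rates}\iff r\ge r_0.
\end{align}
The constant $1/2$ cannot be lowered, and the condition $r\ge0$ is not needed if $\sigma_V\ge\sigma_W$. Thus flash signalling is not always optimal. Moreover, the noise correlation does affect the secrecy capacity with Tx help, in contrast to Rx help. All our counterexamples use causal help.

For secure help shared by the Tx and Rx, and for $r\ge r_0$, we show that
\begin{align}
\label{eq.intro.sec}
C_s=R_h+\min\{C_1,\,C_{s0}+R_h\},
\end{align}
where $C_1$ is the no-help capacity of the Tx-Rx link. If only the Tx has the help, its secrecy increases $C_s$ for the degraded channel but not for the reversely-degraded one. For these two channels, the helper's knowledge of the message is of no use when the help is non-secure. We do not determine the value of $C_s$ where it exceeds \eqref{eq.law} for non-secure help. This and the other remaining cases are listed in Section~\ref{sec.concl}.

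Several of our tools come from earlier work. The converses exploit the freedom to choose the joint law of the two outputs, as in Sato's bound \cite{Sato-78}. The difficulty is that the law of the Ev noise must be preserved \emph{given the help}, and this law is not Gaussian. We preserve it by resampling the noise through a Gaussian midpoint. A midpoint self-coupling of this kind is used by Zou, Chen, \"Ozg\"ur and Wang \cite{Zou-26} in information-constrained optimal transport, and Lemma~\ref{lem.resample} is a conditional form of that idea. One of our counterexamples uses the Hermite perturbations of Abbe and Zheng \cite{Abbe-12}. The scheme achieving \eqref{eq.intro.sec} combines the lattice scheme of \cite{Merhav-21} with the use of a key as in \cite{Yamamoto-97}, \cite{Ardestanizadeh-09}, \cite{Chia-12}.

Section~\ref{sec.model} gives the model. Section~\ref{sec.eq} establishes \eqref{eq.law} in Theorem~\ref{thm.eq} and treats a message-aware helper in Proposition~\ref{prop.msg}. Section~\ref{sec.gain} shows in Theorem~\ref{thm.gain} when \eqref{eq.law} fails. Secure help is studied in Section~\ref{sec.secure}, in Theorem~\ref{thm.secure} and Proposition~\ref{prop.txonly}.

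\textit{Notations}: bold letters are vectors of length $n$, logarithms are natural, and $[x]^+=\max\{x,0\}$. $H$, $h$, $I$ and $D$ denote entropy, differential entropy, mutual information and divergence. $\phi_v$ is the density of a zero-mean Gaussian scalar or vector with independent entries of variance $v$, and $p(\cdot|\cdot)$ is the conditional density of the variables shown. $A-B-C$ denotes a Markov chain.

%=====================================================================================
\section{Gaussian Wiretap Channel With Tx Help}
\label{sec.model}

The Rx and Ev observe
\begin{align}
Y_i=X_i+W_i,\quad Z_i=X_i+V_i,\quad i=1,\dots,n,
\end{align}
where the pairs $(W_i,V_i)$ are i.i.d. zero-mean Gaussian with correlation coefficient $r$, $|r|<1$. We scale the channel so that $\sigma_W^2=1$ and write
\begin{align}
s=\sigma_V^2>0,\quad a=r\sqrt{s},\quad \nu=s-a^2>0.
\end{align}
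Then $V_i=aW_i+N_i$, where $N_i\sim\phi_\nu$ is independent of $W_i$, and $r\ge r_0$ means $a\ge\min\{1,s\}$. The channel is degraded if $a=1<s$ and reversely degraded if $a=s<1$.

The help is a discrete function $T=T(\bW)$ with $H(T)\le nR_h$. The Tx maps the uniform message $M$ of rate $R_s$, the help and its private randomness to $\bX$, with $\E\|\bX\|^2\le nP$. We always assume $P,R_h>0$. The message is independent of $T$, and
\begin{align}
\label{eq.markov}
(M,\bX)-T-(\bW,\bV).
\end{align}
We speak of \emph{joint help} if the Rx also knows $T$, and of \emph{Tx-only help} otherwise. The help is \emph{causal} if $T=(T_1,\dots,T_n)$, where $T_i$ depends only on $W_1,\dots,W_i$ and $X_i$ uses only $T_1,\dots,T_i$. As in \cite{LM-22}, the secrecy capacity $C_s$ is the supremum of the rates at which the error probability and the leakage rate can both be made to vanish. The leakage rate is $n^{-1}I(M;\bZ,T)$ for non-secure help and $n^{-1}I(M;\bZ)$ for secure help. All converses below allow non-causal help and all coding schemes use causal help, so every result holds in both settings.

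Let $C_1=\frac12\log(1+P)$ and $C_{s0}=[C_1-\frac12\log(1+P/s)]^+$. We use three known results.
\begin{itemize}
\item[(F1)] With causal non-secure Tx-only help, and hence in all the settings above, $C_s\ge C_{s0}+R_h$ for every $|r|<1$ \cite[Prop.~3]{LM-22}.
\item[(F2)] On a memoryless WTC with an additive input cost, any rate below $I(U;\text{Rx output})-I(U;\text{Ev output})$ is achievable, if $U-\text{input}-\text{outputs}$ is a Markov chain and the input meets the cost constraint \cite{Csiszar-78}, \cite{Bloch-13}.
\item[(F3)] Without help, for every $\epsilon>0$ and large $n$, there is a code with codewords of power at most $P$ that carries independent uniform messages $M_1$ and $M_0$, at rates within $\epsilon$ of $C_{s0}$ and $C_1-C_{s0}$. The Rx decodes both with vanishing error probability, and $I(M_1;\bZ)\le n\epsilon$ \cite{Leung-78}, \cite{Bloch-11}.
\end{itemize}

For non-secure help, Fano's inequality and the secrecy constraint give
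\begin{align}
\label{eq.fano}
nR_s\le\Omega+o(n),\quad \Omega\triangleq I(M;\bY|T)-I(M;\bZ|T).
\end{align}

%=====================================================================================
\section{Non-Secure Tx Help: Boost Equal to the Help Rate}
\label{sec.eq}

\begin{thm}
\label{thm.eq}
Consider the Gaussian WTC with non-secure help, Tx-only or joint. Its secrecy capacity is $C_s=C_{s0}+R_h$ for all $P$ and $R_h$ if
\begin{itemize}
\item[(a)] $r\ge r_0$, or
\item[(b)] $s<1/2$ and $a\ge[2s-1/2]^+$.
\end{itemize}
\end{thm}

The proof rests on two lemmas. The first compares two noises.

\begin{lemma}
\label{lem.compare}
Let $(M,\bX)-T-(\bA,\bB)$, and let $\bA$ have a density given $(\bB,T)$. For every conditional density $q$,
\begin{align}
\label{eq.compare}
I(M;\bX+\bA|T)-I(M;\bX+\bB|T)\le\E\log\frac{p(\bA|\bB,T)}{q(\bX+\bA|\bX+\bB,T)}.
\end{align}
\end{lemma}
\begin{proof}
The left side is at most $I(M;\bX+\bA|\bX+\bB,T)\le I(M,\bX;\bX+\bA|\bX+\bB,T)$. Given $(M,\bX,\bX+\bB,T)$, the density of $\bX+\bA$ at its realized value is $p(\bA|\bB,T)$. Hence the last mutual information equals the right side of \eqref{eq.compare} when $q$ is the true conditional density. Any other $q$ adds a divergence.
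\end{proof}

The second lemma lowers the noise correlation to $r_0$ without changing the Ev's channel. Let $p_0$ denote the Gaussian law of $(\bW,\bV)$ with $r$ replaced by $r_0$.

\begin{lemma}
\label{lem.resample}
Let $r\ge r_0$, and let $T$ be any finite-entropy discrete variable with $T-\bW-\bV$. From $(T,\bV)$ and independent randomness one can generate $\bV'$ such that $(T,\bV')$ has the same law as $(T,\bV)$ and
\begin{align}
\label{eq.resample}
\E\log\frac{p(\bW|\bV',T)}{p_0(\bW|\bV')}\le I(\bW;T).
\end{align}
\end{lemma}
\begin{proof}
If $r=r_0$, take $\bV'=\bV$; the left side is then $I(\bW;T|\bV)\le I(\bW;T)$. Otherwise let $\theta=\sqrt{r_0/r}$ and $\bS=\theta\bV+\sqrt{1-\theta^2}\,\bG$, where $\bG\sim\phi_s$ is independent of everything else. Using fresh randomness, draw $\bV'$ from the law of $\bV$ given $(\bS,T)$, and draw $\bV''$ from the law of $\bV$ given $\bS$.

Then $(T,\bV')$ has the law of $(T,\bV)$. The pair $(\bW,\bV'')$ is Gaussian with correlation $r\theta^2=r_0$, so it has the law $p_0$, and $T-\bW-\bV''$. Therefore
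\begin{align}
\E\log\frac{p(\bV'|\bW,T)}{p_0(\bV'|\bW)}
&=D(P_{T\bW\bV'}\|P_{T\bW\bV''})\notag\\
&\le D(P_{T\bW\bS\bV'}\|P_{T\bW\bS\bV''})=I(\bV;T|\bS)\le I(\bV;T),
\end{align}
where the last step uses $T-\bV-\bS$. Add $\E\log[p(\bW|T)/p_0(\bW)]=I(\bW;T)$ and subtract $\E\log[p(\bV'|T)/p_0(\bV')]=I(\bV;T)$. By Bayes' rule, the result is \eqref{eq.resample}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.eq}]
\textit{Achievability} is (F1). By \eqref{eq.fano}, the converse follows if we show that every helper and every encoder of power at most $P$ satisfy
\begin{align}
\label{eq.key}
\Omega\le nC_{s0}+H(T).
\end{align}
Subtracting $\E[\bX|T]$ from $\bX$ does not change $\Omega$ and does not increase the power, so we assume $\E[\bX|T]=0$. All auxiliary noises below are generated from $(\bW,\bV)$ and fresh randomness. They are thus independent of $(M,\bX)$ given $T$, and uncorrelated with $\bX$. If $(T,\bV')$ has the law of $(T,\bV)$, then $\bZ'=\bX+\bV'$ satisfies $I(M;\bZ'|T)=I(M;\bZ|T)$.

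\textit{Converse, case (a)}: Lemmas \ref{lem.compare} and \ref{lem.resample} give, for every $q$,
\begin{align}
\label{eq.a1}
\Omega\le H(T)+\E\log\frac{p_0(\bW|\bV')}{q(\bY|\bZ')}.
\end{align}
If $s<1$, then $p_0(w|v)=\phi_{1-s}(w-v)$. Take $q(y|z)=\phi_{1-s}(y-z)$. The last term of \eqref{eq.a1} vanishes, because $\bY-\bZ'=\bW-\bV'$.

If $s>1$, then $p_0(w|v)=\phi_1(w)\phi_{s-1}(v-w)/\phi_s(v)$. Take $q(y|z)=\phi_{P+1}(y)\phi_{s-1}(z-y)/\phi_{P+s}(z)$. With $P'=n^{-1}\E\|\bX\|^2\le P$, the last term of \eqref{eq.a1} is
\begin{align}
\E\log\frac{\phi_1(\bW)\,\phi_{P+s}(\bZ')}{\phi_s(\bV')\,\phi_{P+1}(\bY)}
=nC_{s0}+\frac n2\left(\frac{P'+1}{P+1}-\frac{P'+s}{P+s}\right)\le nC_{s0}.
\end{align}

\textit{Converse, case (b)}: by (a), we may assume $0\le a<s<1/2$. Let $b=1/2-s$ and $\lambda=(s-a)/b$. The hypothesis says that $\lambda\le1$. Write
\begin{align}
\bW=\bB_0+\bB_1+\bB_2+\bB_3,\quad \bB=\bB_0+\bB_1+\bB_2,
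\end{align}
where the $\bB_j$ are independent white Gaussian vectors of variances $a$, $s-a$, $b$ and $1/2$. We first compare $\bW$ with $\bB$, and then $\bB$ with the Ev noise.

Apply Lemma \ref{lem.compare} with $q(y|z,t)=p_{\bB_3|T}(y-z|t)$:
\begin{align}
I(M;\bY|T)-I(M;\bX+\bB|T)&\le I(\bB_3;\bB|T)\notag\\
&=I(\bB_3,\bB;T)-I(\bB_3;T)-I(\bB;T)\notag\\
\label{eq.b1}
&=H(T)-2I(\bB;T).
\end{align}
Here we used that $\bB_3$ and $\bB$ are independent, and that $(\bB_3,\bW)$ and $(\bB,\bW)$ have the same law.

Next, let $D_1=I(\bB_1;T|\bB_0)$ and $D_2=I(\bB_2;T|\bB_0,\bB_1)$. Since $(\bB_0,\bB_1,\bB_2)-\bB-T$, we have $D_1+D_2\le I(\bB;T)$. Talagrand's inequality \cite{Talagrand-96} states that any law $\mu$ on $\mathbb R^n$ can be coupled with $\phi_v$ at mean squared distance at most $2vD(\mu\|\phi_v)$. In particular, the squared norm of the mean of $\mu$ obeys the same bound. Apply this to the law of $\bB_1$ given $(T,\bB_0)$, and to the law of $\bB_2$ given $(T,\bB_0,\bB_1)$. We obtain a vector $\bG\sim\phi_{s-a}$, generated from $(T,\bB_0,\bB_1)$ and fresh randomness but independent of $(T,\bB_0)$, such that $\bE=\bB_1-\bG$ satisfies
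\begin{align}
\label{eq.b2}
\E\|\bE\|^2\le2(s-a)D_1,\qquad \E\big\|\E[\bB_2|T,\bB_0,\bB_1]\big\|^2\le2bD_2.
\end{align}

Put $\bV'=\bB_0+\bG$. The vector $\bB_0-a\bW$ is Gaussian of variance $a-a^2$ and independent of $\bW$, and $(a-a^2)+(s-a)=\nu$. Hence $(T,\bV')$ has the law of $(T,\bV)$. Also, $\bB-\bV'=\bB_2+\bE$. Apply Lemma \ref{lem.compare} with $q(y|z)=\phi_b(y-z)$. Its right side is the conditional divergence of $\bB_2+\bE$ from $\phi_b$ given $(\bV',T)$. By convexity, this does not decrease if we condition on $(T,\bB_0,\bB_1,\bG)$ instead. Thus
\begin{align}
I(M;\bX+\bB|T)-I(M;\bZ|T)&\le D_2+\frac{\E\|\bE\|^2+2\,\E\langle\bB_2,\bE\rangle}{2b}\notag\\
\label{eq.b3}
&\le D_2+\lambda D_1+2\sqrt{\lambda D_1D_2}\\
\label{eq.b4}
&\le(1+\lambda)(D_1+D_2)\le2I(\bB;T),
\end{align}
where \eqref{eq.b3} follows from \eqref{eq.b2} and the Cauchy--Schwarz inequality. Adding \eqref{eq.b1} and \eqref{eq.b4} gives $\Omega\le H(T)$, which is \eqref{eq.key}.
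\end{proof}

Now let the helper know the message, $T=T(\bW,M)$. Without secrecy, this increases the capacity with joint help \cite{Lapidoth-23}. The gain comes from correlating $\bX$ with $\bW$, and the next result shows that the secrecy constraint can remove it entirely.

\begin{prop}
\label{prop.msg}
Let the help be non-secure, Tx-only or joint, and let $T=T(\bW,M)$. If the channel is degraded, or if $s<1$ and $r\ge r_0$, then $C_s=C_{s0}+R_h$.
\end{prop}
\begin{proof}
Only the converse is needed. The bound \eqref{eq.fano} still holds. Now $\bX-(M,T)-(\bW,\bV)$ and $I(\bW;M,T)\le H(T)$. If $s<1$, apply Lemma \ref{lem.resample} to the pair $(M,T)$. As in Lemma \ref{lem.compare},
\begin{align}
\Omega\le I(M,\bX;\bY|\bZ',T)\le\E\log\frac{p(\bW|\bV',M,T)}{\phi_{1-s}(\bW-\bV')}\le H(T).
\end{align}
If the channel is degraded, then
\begin{align}
\Omega&\le I(M,\bX;\bY|\bZ,T)=h(\bY|T)-h(\bZ|T)+h(\bV|M,T)-h(\bW|M,T)\notag\\
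\label{eq.m1}
&\le h(\bY|T)-h(\bZ|T)+\frac n2\log s+H(T).
\end{align}
Given $(M,T)$, the vectors $\bX$ and $\bV$ are independent. The secrecy constraint therefore gives
\begin{align}
h(\bZ|T)\le h(\bZ|M,T)+o(n)\le\frac n2\log 2\pi e(P+s)+o(n).
\end{align}
The conditional entropy power inequality reads $e^{2h(\bY|T)/n}\le e^{2h(\bZ|T)/n}-2\pi e(s-1)$. Hence $h(\bY|T)-h(\bZ|T)\le\frac n2\log\frac{P+1}{P+s}+o(n)$, and \eqref{eq.m1} yields $\Omega\le nC_{s0}+H(T)+o(n)$.
\end{proof}

%=====================================================================================
\section{Non-Secure Tx Help: Boost Exceeding the Help Rate}
\label{sec.gain}

Below $r_0$, the Tx can do better than flash signalling by adapting its input distribution to the help.

\begin{thm}
\label{thm.gain}
Consider the Gaussian WTC with non-secure help of any rate $R_h>0$. Then $C_s>C_{s0}+R_h$ in each of the following cases:
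\begin{itemize}
\item[(a)] $s>1$, the help is joint, and for some integer $k\ge2$
\begin{align}
\label{eq.hermite}
(1-a^k)^2>a^{2k}(1+P/s)^k;
\end{align}
\item[(b)] $1/2\le s\le1$ and $|r|<r_0$, for any $P$ and Tx-only or joint help;
\item[(c)] $s\le1$ and $\nu>1/e$, for any $P$ and Tx-only or joint help.
\end{itemize}
Condition \eqref{eq.hermite} holds for every $P$ if $r=0$, and for all sufficiently small $P$ if $r<r_0$.
\end{thm}

We first reduce the problem to a single-letter inequality, in which the helper may be randomized. Let $\mathbb G$ be either $\mathbb R$ or the circle $\mathbb R/\Delta\mathbb Z$, and let a bar denote the image in $\mathbb G$. A \emph{test scheme} consists of a binary $T$ with $\Pr\{T=1|W,V\}=\beta(\bar W)$, where $\beta$ is continuous, and an input $\bar X\in\mathbb G$ with $\bar X-T-(W,V)$. We require $\bar X$ to have a bounded density and a finite second moment given each value of $T$. With $\bar Y=\bar X+\bar W$ and $\bar Z=\bar X+\bar V$, define
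\begin{align}
\label{eq.Gamma}
\Gamma=h(\bar Y|T)-h(\bar W)-h(\bar Z|T)+h(\bar V|T).
\end{align}

\begin{lemma}
\label{lem.test}
(i) If a test scheme on $\mathbb R$ has $\E\bar X^2\le P$ and $\Gamma>C_{s0}$, then $C_s>C_{s0}+R_h$ with joint non-secure help.

(ii) If $s\le1$ and a test scheme on a circle has $\Gamma>0$, then $C_s>R_h$ for every $P$, even with Tx-only non-secure help.
\end{lemma}
\begin{proof}
\textit{Step 1: a deterministic helper.} Take $\Delta=1$ if $\mathbb G=\mathbb R$. For an integer $m$, let $T^{(m)}=1$ if the fractional part of $mW/\Delta$ is below $\beta(\bar W)$, and let it take the other value otherwise. This is a function of $\bar W$. For every integrable $f$,
\begin{align}
\int 1\{T^{(m)}(w)=1\}f(w)\,dw\to\int\beta(\bar w)f(w)\,dw\quad\text{as }m\to\infty.
\end{align}
Indeed, this is clear for indicators of intervals, and their span is dense in $L^1$.

Keep the conditional laws of $\bar X$ given the help. The joint densities of $T^{(m)}$ with $\bar Y$, with $\bar Z$ and with $\bar V$ then converge pointwise to those for $T$. They are dominated by a fixed bounded function $F$ with $\int(1+y^2)F(y)\,dy<\infty$. Since $\int\sqrt F<\infty$ and $|x\log x|=O(\sqrt x)$ on bounded sets, the entropies converge by dominated convergence. So do $\Gamma$ and the input power. We may therefore assume that $T$ is a function of $\bar W$. Then $h(\bar W|T)=h(\bar W)-H(T)$, so that
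\begin{align}
\label{eq.t1}
I(\bar X;\bar Y|T)-I(\bar X;\bar Z|T)=\Gamma+H(T).
\end{align}

\textit{Step 2: a real input.} On $\mathbb R$, take $U=X=\bar X$. On the circle, take $U=\bar X\in[0,\Delta)$ and $X=U+\Delta J$, where $J$ is the integer part of an independent Gaussian variable of variance $\kappa$. Clearly $I(U;Y|T)\ge I(U;\bar Y|T)$. Also $Z=\bar Z+\Delta(J+J')$ with $J'=\lfloor(U+V)/\Delta\rfloor$, so
\begin{align}
I(U;Z|T)-I(U;\bar Z|T)\le H(J+J')-H(J).
\end{align}
The right side tends to zero as $\kappa\to\infty$, because $H(J)\ge\frac12\log2\pi e\kappa$ and $H(J+J')\le\frac12\log2\pi e(\mathrm{Var}(J+J')+1/12)$. Thus, with finite power, $I(U;Y|T)-I(U;Z|T)$ is at least the value \eqref{eq.t1}, up to an arbitrarily small loss.

\textit{Step 3: time sharing.} Let the Tx choose one input for each value of $T$, and send the one that the help selects. This gives a memoryless WTC with outputs $(Y,T)$ and $(Z,T)$. Apply (F2), with independent pairs $(U_t,X_t)$ distributed as $(U,X)$ given $T=t$. Causal joint help of rate $H(T)$ then achieves secrecy rates arbitrarily close to $\Gamma+H(T)$.

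For (i), use this code for a fraction $\alpha<\min\{1,R_h/\log2\}$ of the time. Use (F1) in the remaining time, with the remaining help. The two phases have independent messages and noises, so their leakages add. The total rate is
\begin{align}
\label{eq.t2}
\alpha(\Gamma+H(T))+(1-\alpha)C_{s0}+R_h-\alpha H(T)=C_{s0}+R_h+\alpha(\Gamma-C_{s0}).
\end{align}
Any excess power from Step 1 vanishes as $m\to\infty$. It is taken from the second phase, at a vanishing cost in rate.

For (ii), use the code for a fraction $\alpha<1/3$ of the time, where $\alpha\,\E X^2\le P/3$ and $\alpha\log2<\min\{R_h,C_1/3\}$. In a second phase of duration $1/3$, the Tx forwards the help bits of the first phase to the Rx with an ordinary code of power $P$. This leaks nothing, since the Ev already has these bits. In a third phase of duration $1/3$, use (F1) with power $P$ and the remaining help. The total rate is $R_h+\alpha\Gamma$.
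\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.gain}]
\textit{Case (a)}: let $\E_0$ and $\|\cdot\|_0$ be the expectation and the $L^2$ norm when $X\sim\phi_P$ is independent of $(W,V)$. Let $\xi(X)$ and $\psi(W)$ be bounded continuous functions with $\E_0\xi=\E_0\psi=0$. For $t=\pm1$ and small $\delta>0$, put
\begin{align}
\label{eq.pert}
\Pr\{T=t|W=w\}=\tfrac12(1+t\delta\psi(w)),\quad p(x|t)=\phi_P(x)(1+t\delta\xi(x)).
\end{align}
Then $T$ is uniform and $\E X^2=P$. Given $T=t$, the density of $Y$ is $\phi_{P+1}$ times
\begin{align}
\label{eq.factor}
1+t\delta\,\E_0[\xi+\psi|Y]+\delta^2\,\E_0[\xi\psi|Y].
\end{align}
Its divergence from $\phi_{P+1}$ is therefore $\frac{\delta^2}{2}\|\E_0[\xi+\psi|Y]\|_0^2+O(\delta^3)$. The same holds for $Z$ and $\phi_{P+s}$, and for $V$ and $\phi_s$ with $\xi$ omitted. Moreover, with $c=\E_0[X\xi]\,\E_0[W\psi]$, we have $\E Y^2=P+1+2c\delta^2$ and $\E Z^2=P+s+2ac\delta^2$. Hence $\Gamma=C_{s0}+\frac{\delta^2}{2}\Lambda+O(\delta^3)$, where
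\begin{align}
\Lambda={}&\|\E_0[\xi+\psi|Z]\|_0^2-\|\E_0[\xi+\psi|Y]\|_0^2-\|\E_0[\psi|V]\|_0^2\notag\\
\label{eq.Lambda}
&+2c\left(\frac1{P+1}-\frac a{P+s}\right).
\end{align}
This form is continuous in $L^2$, and bounded continuous functions are dense there. By Lemma \ref{lem.test}(i), it suffices to find zero-mean $\xi,\psi\in L^2$ with $\Lambda>0$.

Let $H_k$ be the orthonormal Hermite polynomial of degree $k\ge2$. For standard jointly Gaussian $A,B$ with correlation $\rho$, we have $\E[H_k(A)|B]=\rho^kH_k(B)$. Take $\psi(w)=H_k(w)$ and $\xi(x)=-P^{-k/2}H_k(x/\sqrt P)$. Then $c=0$, $\E_0[\xi+\psi|Y]=0$, and
\begin{align}
\Lambda=\frac{(1-a^k)^2}{(P+s)^k}-\frac{a^{2k}}{s^k},
\end{align}
which is positive under \eqref{eq.hermite}.

If $a=0$, then \eqref{eq.hermite} always holds. If $r<r_0$, i.e. $a<1$, then $(1-a^k)^2>a^{2k}$ for some $k$: take $k$ large if $|a|<1$, and $k=3$ if $a\le-1$. So \eqref{eq.hermite} holds for small $P$.

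\textit{An on-off scheme for cases (b) and (c)}: we work on the circle. Write $D(\cdot)$ for the divergence from the uniform law, and $f$ for the density of $\bar W$ relative to that law. Let $g\ge0$ be a nonzero continuous function on the circle. Let $Q$ be the law with density proportional to $g(\bar w)\phi_1(w)$, and let $\bar V_Q$ be the image of $aW+N$ when $W\sim Q$. We claim that some test scheme has $\Gamma>0$ if
\begin{align}
\label{eq.crit}
\E_Q\log f(\bar W)>D(\bar V_Q).
\end{align}

To see this, let $T\in\{0,1\}$ and $\beta=\varepsilon g/\E g(\bar W)$ with $\varepsilon$ small. Then $\Pr\{T=1\}=\varepsilon$, and $W\sim Q$ given $T=1$. Let $\bar X$ be uniform on the circle if $T=1$, and uniform on a short arc at $0$ if $T=0$. As the arc shrinks,
\begin{align}
\Gamma\to D(\bar W)-(1-\varepsilon)D(\bar W|T=0)-\varepsilon D(\bar V_Q).
\end{align}
Given $T=0$, the relative density of $\bar W$ is $f(1-\beta)/(1-\varepsilon)$. Hence
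\begin{align}
(1-\varepsilon)D(\bar W|T=0)=D(\bar W)-\varepsilon\,\E_Q\log f(\bar W)+O(\varepsilon^2),
\end{align}
and the claim follows. By Lemma \ref{lem.test}(ii), it remains to choose $\Delta$ and $g$ that satisfy \eqref{eq.crit}.

\textit{Case (b)}: here $|a|<s$. Let $\omega=2\pi/\Delta\to\infty$, $u=e^{-\omega^2/2}$ and $y=u^{2s-1}\le1$. Take
\begin{align}
g(w)=(1+y\cos\omega w)^2=\sum_{|l|\le2}g_le^{\mathrm{i}l\omega w},
\end{align}
so that $g_0=1+y^2/2\le3/2$, $g_{\pm1}=y$ and $g_{\pm2}=y^2/4$. Then $\E g(\bar W)=g_0+2yu+y^2u^4/2$. Using $f\log f\ge f-1$ and $yu=u^{2s}$, we get
\begin{align}
\label{eq.c1}
\E_Q\log f(\bar W)\ge\frac{\E g(\bar W)-g_0}{\E g(\bar W)}\ge\left(\frac43-o(1)\right)u^{2s}.
\end{align}

The $j$-th Fourier coefficient of $\bar V_Q$ is
\begin{align}
\frac1{\E g(\bar W)}\sum_{|l|\le2}g_l\,u^{j^2s+2jla+l^2}.
\end{align}
Consider the terms with $j\ge1$ and $l\ne0$. We have $g_l\le u^{|l|(2s-1)}$, and since $s\le1$,
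\begin{align}
j^2s+2jla+l^2+|l|(2s-1)&\ge s(j-|l|)^2+2j|l|(s-|a|)+|l|s\notag\\
&\ge s+2j(s-|a|).
\end{align}
The sum of all these terms is thus $o(u^s)$. The terms with $l=0$ are $(1+o(1))u^{j^2s}$. It follows that the relative density of $\bar V_Q$ is $1+2u^s\cos\omega v+o(u^s)$, uniformly in $v$. Hence $D(\bar V_Q)=(1+o(1))u^{2s}$. Together with \eqref{eq.c1}, this gives \eqref{eq.crit} for large $\omega$.

\textit{Case (c)}: as $g$ concentrates at $0$, $\E_Q\log f(\bar W)$ tends to $\log f(0)\ge\log(\Delta/\sqrt{2\pi})$. For every $Q$, we have $D(\bar V_Q)\le D(\bar N)=\log\Delta-h(\bar N)$. The difference of the two sides of \eqref{eq.crit} is therefore at least $h(\bar N)-\frac12\log2\pi$ in the limit. As $\Delta\to\infty$, $h(\bar N)\to\frac12\log2\pi e\nu$, so this bound tends to $\frac12\log(e\nu)>0$.
\end{proof}

For $k=2$, the scheme of case (a) is a form of water-filling. The help tells whether the Rx noise is likely to be strong or weak, and the Tx adjusts its power to keep the Rx output variance constant. If the noises are independent, the Ev output variance then fluctuates, which lowers its entropy.

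Theorems \ref{thm.eq} and \ref{thm.gain} together give the following characterization.

\begin{cor}
\label{cor.iff}
Consider joint non-secure help.
\begin{itemize}
\item[(i)] Let $s\ge1$, or let $1/2\le s<1$ and $r>-r_0$. Then $C_s=C_{s0}+R_h$ for all $P$ and $R_h$ if and only if $r\ge r_0$.
\item[(ii)] For every $s<1/2$, this equality also holds on an interval of non-negative correlations below $r_0$.
\item[(iii)] For independent noises, it holds for all $P$ and $R_h$ if $s\le1/4$, and for no $P$ and $R_h$ if $s>1/e$.
\end{itemize}
\end{cor}
\begin{proof}
Part (i) follows from Theorems \ref{thm.eq}(a) and \ref{thm.gain}(a),(b). Part (ii) follows from Theorem \ref{thm.eq}(b), since $[2s-1/2]^+<s$. Part (iii) follows from Theorems \ref{thm.eq}(b) and \ref{thm.gain}(a),(c).
\end{proof}

%=====================================================================================
\section{The WTC With Secure Tx Help}
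\label{sec.secure}

Secure joint help can be used twice: once to cancel noise, and once as a key.

\begin{thm}
\label{thm.secure}
The secrecy capacity of the Gaussian WTC with secure joint help satisfies
\begin{align}
\label{eq.secure}
C_s\ge R_h+\min\{C_1,\,C_{s0}+R_h\}
\end{align}
for every $|r|<1$. Equality holds under either condition of Theorem \ref{thm.eq}, in particular for the degraded and reversely-degraded channels. It also holds for every $r$ if $R_h\ge C_1-C_{s0}$.
\end{thm}
\begin{proof}
\textit{Converse}: by Fano's inequality, $nR_s\le I(M;\bY|T)+o(n)$. Since $\bX$ and $\bW$ are independent given $T$, we have, as in \cite{Lapidoth-20},
\begin{align}
I(M;\bY|T)\le h(\bY|T)-h(\bW|T)\le nC_1+H(T).
\end{align}
Thus $C_s\le C_1+R_h$ for every $r$. Next, $I(M;\bZ|T)\le I(M;\bZ)+H(T)$, so the secrecy constraint gives $nR_s\le\Omega+H(T)+o(n)$. The proof of \eqref{eq.key} made no use of secrecy. Hence $C_s\le C_{s0}+2R_h$ under the conditions of Theorem \ref{thm.eq}.

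\textit{Achievability}: fix a large integer $L$ and let $\tau=R_h/\log L$. The message is $M=(M_1,M_2,M_3)$, and there are two phases.

Phase 1 has $k=\lfloor\tau n\rfloor$ symbols and carries $M_3=(m_1,\dots,m_k)\in\mathbb Z_L^k$. The helper and the Tx send
\begin{align}
T_i=\lfloor LW_i\rfloor\bmod L,\quad X_i=\frac{(m_i-T_i)\bmod L}{L}.
\end{align}
The Rx recovers $m_i=\lfloor LY_i\rfloor\bmod L$ without error. The help rate is at most $R_h$, and $0\le X_i<1$. There is a constant $K$, independent of $L$, such that
\begin{align}
\label{eq.s1}
H(T_i)\ge\log L-K,\quad I(m_i,T_i;Z_i)\le h(Z_i)-h(N_i)\le K.
\end{align}
The first bound holds because $W_i\bmod1$ has a bounded density, and the second because $\E Z_i^2\le(1+\sqrt s)^2$.

Phase 2 uses the code (F3), with power $P-\tau$, on the remaining symbols. It carries $M_1$ and $M_0$. Write $M_0$ as $k_0$ digits in $\mathbb Z_L$ and let $k'=\min\{k,k_0\}$. The first $k'$ digits of $M_0$ are $M_2+(T_1,\dots,T_{k'})$, where $M_2\in\mathbb Z_L^{k'}$. The other digits are private uniform randomness. Then $M_0$ is uniform and independent of $M_1$. The Rx decodes both and uses $T$ to recover $M_2$. As $L\to\infty$ and $\epsilon\to0$, the rates of $M_1$, $M_2$ and $M_3$ tend to $C_{s0}$, $\min\{R_h,C_1-C_{s0}\}$ and $R_h$. Their sum is the right side of \eqref{eq.secure}.

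It remains to bound the leakage. Let $\bZ_1$ and $\bZ_2$ be the Ev observations in the two phases. Since $(M,\bZ_2)-(M_3,T)-\bZ_1$, and $M_3$ is independent of $(M_1,M_2,\bZ_2)$,
\begin{align}
I(M;\bZ_1,\bZ_2)&\le I(M_1,M_2;\bZ_2)+I(M_3,T;\bZ_1)\notag\\
&\le I(M_1;\bZ_2)+I(M_2;M_0|M_1)+kK\notag\\
&\le n\epsilon+2kK.
\end{align}
The last step uses $I(M_2;M_0|M_1)=k'\log L-H(T_1,\dots,T_{k'})$ and \eqref{eq.s1}. The leakage rate is at most $\epsilon+2\tau K$, which is arbitrarily small.
\end{proof}

When \eqref{eq.secure} holds with equality, the boost is $2R_h$ for $R_h\le C_1-C_{s0}$. For larger $R_h$, the secrecy capacity is $C_1+R_h$, the capacity with help and no Ev. If the Rx does not share the help, the effect of its secrecy depends on which noise is stronger.

\begin{prop}
\label{prop.txonly}
Consider secure Tx-only help.
\begin{itemize}
\item[(a)] If $s<1$ and $r\ge r_0$, then $C_s=R_h$. This includes the reversely-degraded channel.
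\item[(b)] If $s>1$ and $a(P+1)\ne P+s$, then $C_s>C_{s0}+R_h$. This includes the degraded channel for every $P$.
\end{itemize}
\end{prop}
\begin{proof}
\textit{(a)} Achievability is (F1). For the converse, take $\bV'$ from Lemma \ref{lem.resample} and let $\bZ'=\bX+\bV'$. Then $nR_s\le I(M;\bY)-I(M;\bZ')+o(n)$, and
\begin{align}
I(M;\bY)-I(M;\bZ')\le I(M,T,\bX;\bY|\bZ')\le\E\log\frac{p(\bW|\bV',T)}{\phi_{1-s}(\bW-\bV')}\le H(T).
\end{align}

\textit{(b)} Use the scheme \eqref{eq.pert}, and let $\Gamma'=h(Y)-h(W)-h(Z)+h(V|T)$. Averaging \eqref{eq.factor} over $t$ removes the first-order term, so
\begin{align}
\Gamma'=C_{s0}+\delta^2\left[c\left(\frac1{P+1}-\frac a{P+s}\right)-\frac12\|\E_0[\psi|V]\|_0^2\right]+O(\delta^3).
\end{align}
Choose $\xi$ and $\psi$ with $c\ne0$, and multiply $\xi$ by a large constant of the right sign. Then $\Gamma'>C_{s0}$ for small $\delta$. By Step 1 of Lemma \ref{lem.test}, we may take $T$ to be a function of $W$, with a vanishing excess power that is handled as before. Then $I(X,T;Y)-I(X,T;Z)=\Gamma'+H(T)$. Let $A$ consist of $T$ and a finite quantization of $X$, fine enough that
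\begin{align}
\label{eq.p1}
I(A;Y)-I(A;Z)>C_{s0}+H(T).
\end{align}

In Phase 1, of $k=\lfloor\alpha n\rfloor$ symbols, the Tx sends i.i.d. inputs according to this scheme and no message. We extract a key by random binning \cite{Ahlswede-93}, \cite{Yassaee-14}. There are functions $F_1$ and $F_2$ of $A^k$, with rates arbitrarily close to $H(A|Y)$ and $I(A;Y)-I(A;Z)$, that have two properties. First, $A^k$ can be recovered from $(F_1,Y^k)$ with vanishing error probability. Second, $(F_1,F_2)$ is uniform and independent of $Z^k$, up to a vanishing total variation distance.

Phase 2 has duration $1/2$ and uses the code (F3). Its message $M_0$ consists of $F_1$, the one-time pad $F_2+M_2$, and private randomness. These fit into $M_0$ if $\alpha$ is small. Up to a vanishing total variation distance, $M_0$ is uniform and independent of $(M_1,M_2,Z^k)$. Hence the Rx recovers $(M_1,M_2)$, and the leakage is at most $n\epsilon+o(n)$. Phase 3 uses (F1) with the remaining time and help. The total rate approaches
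\begin{align}
\alpha\big(I(A;Y)-I(A;Z)\big)+(1-\alpha)C_{s0}+R_h-\alpha H(T),
\end{align}
which exceeds $C_{s0}+R_h$ by \eqref{eq.p1}.
\end{proof}

Thus, for the reversely-degraded channel with secure help, giving the Rx a copy of the Tx help raises $C_s$ from $R_h$ to $R_h+\min\{C_1,R_h\}$. With non-secure help, that copy has no effect \cite{LM-22}.

%=====================================================================================
\section{Conclusion}
\label{sec.concl}

With non-secure Tx help, the secrecy capacity of the Gaussian WTC is $C_{s0}+R_h$ whenever the noise correlation is at least that of the degraded or reversely-degraded channel. For joint help and non-negative correlation, this condition is also necessary for the formula to hold at all powers exactly when $\sigma_V^2\ge\sigma_W^2/2$. For joint help and the same range of correlations, secrecy of the help adds a further $\min\{R_h,C_1-C_{s0}\}$.

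Several cases remain open. We have not found the value of $C_s$ in the regimes of Theorem \ref{thm.gain} and Proposition \ref{prop.txonly}(b). For $\sigma_V>\sigma_W$ and $r<r_0$, we do not know the exact set of powers at which \eqref{eq.law} fails with joint help, nor when it fails with non-secure Tx-only help. For $\sigma_V<\sigma_W$, Theorems \ref{thm.eq} and \ref{thm.gain} leave a gap when $r\le-r_0$ or $\sigma_V^2<\sigma_W^2/2$. For independent noises this gap is $1/4<\sigma_V^2/\sigma_W^2\le1/e$.

\begin{thebibliography}{99}

\bibitem{Wyner-75} A. D. Wyner, The Wire-Tap Channel, Bell Syst. Tech. J., vol. 54, no. 8, pp. 1355--1387, Oct. 1975.

\bibitem{Bloch-11} M. Bloch, J. Barros, Physical-Layer Security: From Information Theory to Security Engineering, Cambridge University Press, 2011.

\bibitem{Csiszar-78} I. Csisz\'ar, J. K\"orner, Broadcast Channels with Confidential Messages, IEEE Trans. Inf. Theory, vol. 24, no. 3, pp. 339--348, May 1978.

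\bibitem{Leung-78} S. K. Leung-Yan-Cheong, M. E. Hellman, The Gaussian Wire-Tap Channel, IEEE Trans. Inf. Theory, vol. 24, no. 4, pp. 451--456, July 1978.

\bibitem{Yamamoto-97} H. Yamamoto, Rate-Distortion Theory for the Shannon Cipher System, IEEE Trans. Inf. Theory, vol. 43, no. 3, pp. 827--835, May 1997.

\bibitem{Ardestanizadeh-09} E. Ardestanizadeh, M. Franceschetti, T. Javidi, Y.-H. Kim, Wiretap Channel With Secure Rate-Limited Feedback, IEEE Trans. Inf. Theory, vol. 55, no. 12, pp. 5353--5361, Dec. 2009.

\bibitem{Chia-12} Y.-K. Chia, A. El Gamal, Wiretap Channel With Causal State Information, IEEE Trans. Inf. Theory, vol. 58, no. 5, pp. 2838--2849, May 2012.

\bibitem{Bross-20} S. I. Bross, A. Lapidoth, G. Marti, Decoder-Assisted Communications Over Additive Noise Channels, IEEE Trans. Commun., vol. 68, no. 7, pp. 4150--4161, July 2020.

\bibitem{Lapidoth-20} A. Lapidoth, G. Marti, Encoder-Assisted Communications Over Additive Noise Channels, IEEE Trans. Inf. Theory, vol. 66, no. 11, pp. 6607--6616, Nov. 2020.

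\bibitem{Merhav-21} N. Merhav, On Error Exponents of Encoder-Assisted Communication Systems, IEEE Trans. Inf. Theory, vol. 67, no. 11, pp. 7019--7029, Nov. 2021.

\bibitem{Lapidoth-23} A. Lapidoth, L. Wang, Y. Yan, Message-Cognizant Assistance and Feedback for the Gaussian Channel, arXiv:2310.15768, Oct. 2023.

\bibitem{LM-22} S. Loyka, N. Merhav, The Secrecy Capacity of The Gaussian Wiretap Channel with Rate-Limited Help, arXiv:2209.09356, Sep. 2022.

\bibitem{LM-23} S. Loyka, N. Merhav, The Secrecy Capacity of Gaussian Wiretap Channels with Rate-Limited Help at the Encoder, IEEE Inf. Theory Workshop, Saint-Malo, France, Apr. 2023.

\bibitem{LM-24} S. Loyka, N. Merhav, The Secrecy Capacity of the Wiretap Channel With Additive Noise and Rate-Limited Help, IEEE Trans. Inf. Theory, vol. 70, no. 1, Jan. 2024.

\bibitem{Sato-78} H. Sato, An Outer Bound to the Capacity Region of Broadcast Channels, IEEE Trans. Inf. Theory, vol. 24, no. 3, pp. 374--377, May 1978.

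\bibitem{Zou-26} J. Zou, J. Chen, A. \"Ozg\"ur, J. Wang, A Self-Coupling Gaussian Extremal Inequality for Information-Constrained Optimal Transport with Applications to Rate-Distortion-Perception, arXiv:2610.25041, Oct. 2026.

\bibitem{Abbe-12} E. Abbe, L. Zheng, A Coordinate System for Gaussian Networks, IEEE Trans. Inf. Theory, vol. 58, no. 2, pp. 721--733, Feb. 2012.

\bibitem{Bloch-13} M. R. Bloch, J. N. Laneman, Strong Secrecy From Channel Resolvability, IEEE Trans. Inf. Theory, vol. 59, no. 12, pp. 8077--8098, Dec. 2013.

\bibitem{Talagrand-96} M. Talagrand, Transportation Cost for Gaussian and Other Product Measures, Geom. Funct. Anal., vol. 6, no. 3, pp. 587--600, 1996.

\bibitem{Ahlswede-93} R. Ahlswede, I. Csisz\'ar, Common Randomness in Information Theory and Cryptography, Part I: Secret Sharing, IEEE Trans. Inf. Theory, vol. 39, no. 4, pp. 1121--1132, July 1993.

\bibitem{Yassaee-14} M. H. Yassaee, M. R. Aref, A. Gohari, Achievability Proof via Output Statistics of Random Binning, IEEE Trans. Inf. Theory, vol. 60, no. 11, pp. 6760--6786, Nov. 2014.

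\end{thebibliography}
\end{document}
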